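\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,esint}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}

\title{A short proof of the Hickman--Zahl restriction estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the $k$-broad estimates of Hickman and Zahl, for all $n$ and $k$, and hence of their Fourier restriction theorem for the paraboloid. The only outside results needed for the broad estimates are the Guth--Katz partitioning theorem and textbook facts about semialgebraic sets.
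\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
The extension operator for the paraboloid in $\R^n$ is
\[
Ef(x,t):=\int_{\R^{n-1}} f(\omega)e^{i(x\cdot\omega+t|\omega|^2)}\,\ud\omega,\qquad (x,t)\in\R^{n-1}\times\R .
\]
Stein \cite{Stein} conjectured that functions supported in the unit ball $B^{n-1}$ satisfy
\begin{equation}\label{extension}\tag{$\mathrm{R}_p^*$}
\|Ef\|_{L^p(\R^n)}\le C_{n,p}\|f\|_{L^p(B^{n-1})}
\end{equation}
whenever $p>\frac{2n}{n-1}$. In high dimensions, partial results are compared by writing their range as
\begin{equation}\label{range}
p>2+\lambda n^{-1}+O(n^{-2}),
\end{equation}
so that the conjecture corresponds to $\lambda=2$. The following theorem is reproved here.

\begin{theorem}[Hickman--Zahl \cite{HZ}]\label{linear thm}
Let $\nu^{1/2}$ be the real root of $2x^3+3x^2-2$. Then \eqref{extension} holds in the range \eqref{range} with $\lambda=4/(2-\nu)=2.596\ldots$.
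\end{theorem}

Figure~\ref{history} places this among earlier and later work. The later values of $\lambda$ are smaller, and they rest on additional machinery. Guo, Wang and Zhang \cite{GWZ} add broom estimates to the argument of \cite{HZ}. Wang and Wu \cite{WW} use refined decoupling and a two-ends Kakeya inequality of Katz and Tao; see also \cite{XW1}. Recently OpenAI announced a proof of the local smoothing conjecture in all dimensions, which implies the full restriction conjecture; see \cite{XW2}. None of these results is used below. The aim here is a simpler proof, and no new exponent is claimed.

\begin{figure}[ht]
\begin{tabular}{|c|l||c|l|}
\hline
$\lambda$ & & $\lambda$ & \\
\hline
$4$ & Tomas \cite{Tomas} & $2.596\ldots$ & Hickman--Zahl \cite{HZ}\\
$3$ & Bourgain--Guth \cite{BG} & $2.592\ldots$ & Guo--Wang--Zhang \cite{GWZ}\\
$8/3$ & Guth \cite{Guth2} & $28/11$ & Wang--Wu \cite{WW}\\
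$2.604\ldots$ & Hickman--Rogers \cite{HR} & $2$ & OpenAI, see \cite{XW2}\\
\hline
\end{tabular}
\caption{Values of $\lambda$ in \eqref{range}.}\label{history}
\end{figure}

\subsection{Polynomial Wolff axioms}
Katz and Rogers \cite{KR} bounded the number of directions of tubes lying near an algebraic variety. Hickman, Rogers and Zhang \cite{HRZ} and Zahl \cite{Zahl} extended this to nested families of varieties, and their theorem is the geometric input in \cite{HZ}. The present argument only produces \emph{triangular} systems of polynomials, for which the following version suffices.

\begin{theorem}\label{wolff thm}
For $1\le i\le d$ let $P_i$ be a real polynomial of degree at most $D$ in the variables $(x_i,\dots,x_d,t)$, and let $\delta_i>0$. Let $I_1\supseteq\dots\supseteq I_d$ be bounded intervals of positive length. Let $\Omega$ be the set of $v\in\R^d$ for which some $a\in\R^d$ satisfies
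\[
|P_i(a+tv,t)|\le\delta_i\quad\text{and}\quad(\partial_{x_i}P_i)(a+tv,t)\ge1\qquad\text{for all $t\in I_i$, $1\le i\le d$.}
\]
Then $|\Omega|\le C_{d,D}\prod_{i=1}^d\delta_i/|I_i|$.
\end{theorem}

The proof, given in \S\ref{wolff sec}, is one application of the area formula. The idea of choosing a line in each direction semialgebraically and studying a Jacobian is from \cite{KR}. Binyamini and Salant \cite{BS} showed that, for the theorem of \cite{KR}, this can be done without the Yomdin--Gromov lemma. The additional device here is to evaluate each $P_i$ at its own time.

\subsection{$k$-broad estimates}
The broad norms of Guth \cite{Guth2} are defined as follows. Given $K\ge1$, cover $B^{n-1}$ by finitely overlapping balls $\tau$ of radius $K^{-1}$, and write $f=\sum_\tau f_\tau$ using a subordinate non-negative partition of unity. For a subspace $V\subset\R^n$, write $\tau\notin V$ if $(-2\omega,1)$ makes an angle greater than $K^{-1}$ with $V$ for every $\omega\in\tau$. Then
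\[
\|Ef\|_{\BL^p_{k,A}(B_R)}^p:=\sum_{B_{K^2}}\ \min_{V_1,\dots,V_A}\ \max_{\tau\notin V_1,\dots,V_A}\int_{B_{K^2}}|Ef_\tau|^p .
\]
The sum runs over a finitely overlapping cover of the ball $B_R$ by balls of radius $K^2$, the $V_a$ have dimension $k-1$, and an empty maximum is $0$.

\begin{theorem}\label{broad thm}
Let $2\le k\le n-1$ and
\[
p\ge p_n(k):=2+\frac{6}{2(n-1)+(k-1)\prod_{i=k}^{n-1}\frac{2i}{2i+1}}.
\]
For every $\varepsilon>0$ there is an $A$ such that, for all $K,R\ge1$ and all $f\in L^\infty(B^{n-1})$,
\[
\|Ef\|_{\BL^p_{k,A}(B_R)}\le C_{n,p,K,\varepsilon}R^{\varepsilon}\|f\|_2^{2/p}\|f\|_\infty^{1-2/p}.
\]
\end{theorem}

Since $\|f\|_2\le C_n\|f\|_\infty$, this contains \cite[Theorem 1.4]{HZ}, the main result of that paper. Theorem~\ref{linear thm} follows by the standard Bourgain--Guth reduction, as it does in \cite{HZ}.

\subsection{Structure of the article}
The overall strategy is due to Guth \cite{Guth1,Guth2}: polynomial partitioning, the division of tubes into transverse and tangent ones, and transverse equidistribution. The use of one scale for each codimension, and the inequalities that determine $p_n(k)$, come from \cite{HR,HZ}. Those proofs run two nested recursions over cells and transverse complete intersections. Three changes make this unnecessary.
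\begin{itemize}
\item Once the tubes are tangent to $m$ polynomials, the next partition is made in $n-m$ of the coordinates. Coordinate projections are used in \cite{Guth2} to partition inside a variety; here the variety is dispensed with. Tangency becomes a list of pointwise inequalities, and equidistribution reduces to Bernstein's inequality.
\item The recursion over cells is replaced by the choice of a single extremal subset.
\item Only one nested sequence of cubes, of bounded length, is followed. The output is then the image of $f$ under one linear map. To apply Theorem~\ref{wolff thm} it suffices to ask which frequencies this map sees, which replaces \cite[\S\S5--6]{HZ}.
\end{itemize}
Conventions and preliminaries occupy \S\S\ref{notation sec}--\ref{prelim sec}. In \S\ref{overview sec}, Theorem~\ref{broad thm} is deduced from three multiscale properties, which are established in \S\S\ref{equi sec}--\ref{scales sec}. Theorem~\ref{linear thm} is derived in the appendix.

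\section{Notational conventions}\label{notation sec}

Put $d:=n-1$ and write $z=(x,t)\in\R^d\times\R$. The operators $\nabla$, $\partial_i$ and $\partial^\beta$ act only in $x$. Normalise $\|f\|_\infty=1$. Fix a small $\eta>0$ with $1/\eta$ an integer, and set
\[
A:=2^{1/\eta},\qquad M:=R^{\eta},\qquad H:=R^{\eta^2}.
\]
A degree $D$ and a constant $C_0$, depending only on $n$ and $\eta$, are chosen in \S\ref{scales sec}.

Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $n,p,K,\eta$. The notation $a\lessapprox b$ means $a\lesssim R^{C\eta}b$, where $C$ depends only on $n$. A quantity is \emph{negligible} if it is $O_N(R^{-N})$ for every $N$. Theorem~\ref{broad thm} is trivial for bounded $R$, so $R$ is assumed large in terms of $n,K,\eta$. After enlarging $R$ by a bounded factor, $M$ is an integer and all the balls $B_{K^2}$ lie in a cube $B_0$ of side $R$.

Cubes are half-open and axis-parallel. If $B\subset\R^n$ is a cube of side $r\in[M,R]$, then $I_B$ is its projection to the $t$-axis, $t_B$ is the midpoint of $I_B$, and
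\[
w:=Hr^{1/2}.
\]
Likewise $r'$ and $w'$ refer to a cube $B'$. Note that $w/r\le HM^{-1/2}$, a negative power of $R$.

\section{Preliminaries}\label{prelim sec}

\subsection{Broad functions}
Form a set $X_0$ by choosing one point in each $B_{K^2}$, with distinct $t$-coordinates. It is convenient to work with vector-valued functions $g=(g_\tau)_\tau$, where $\|g\|_2^2=\sum_\tau\|g_\tau\|_2^2$, and to identify $f$ with $(f_\tau)_\tau$. Linear operations act componentwise. Define
\[
\Br_A Eg(z):=\min_{V_1,\dots,V_A}\ \max_{\tau\notin V_1,\dots,V_A}\ \sup_{B(z,2K^2)}|Eg_\tau| .
\]
Then $\|Ef\|_{\BL^p_{k,A}(B_R)}^p\lesssim\sum_{z\in X_0}\Br_AEf(z)^p$. Pooling subspaces gives
\begin{equation}\label{triangle}
\Br_{A_1+A_2}E(g+h)\le \Br_{A_1}Eg+\Br_{A_2}Eh\qquad(A_1,A_2\ge0).
\end{equation}
If $g$ is supported in $B(0,2)$ and $B$ is a cube of side $r\ge M$, then for any value of $A$
\begin{equation}\label{trivial}
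\Br_AEg\lesssim\|g\|_2,\qquad \sum_{z\in X_0\cap B}\Br_AEg(z)^2\lesssim r\|g\|_2^2 .
\end{equation}
The first bound is Cauchy--Schwarz. For the second, apply Sobolev's inequality on the finitely overlapping balls $B(z,3K^2)$, and then Plancherel's theorem at each fixed time.

\subsection{Wave packets}
Fix a real $\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\Z^d}\psi(\cdot-j)^2=1$. Let $B$ be a cube of side $r$. For $T=(\theta_T,a_T)\in r^{-1/2}\Z^d\times r^{1/2}\Z^d$ put
\[
\phi_T(\omega):=(2\pi)^{-d/2}r^{d/4}\,\psi\big(r^{1/2}(\omega-\theta_T)\big)\,e^{-i(a_T\cdot\omega+t_B|\omega|^2)} .
\]
By Fourier series these functions form a Parseval frame:
\begin{equation}\label{frame}
g=\sum_T\langle g,\phi_T\rangle\phi_T,\qquad \sum_T|\langle g,\phi_T\rangle|^2=\|g\|_2^2,\qquad \Big\|\sum_Tc_T\phi_T\Big\|_2^2\le\sum_T|c_T|^2 .
\end{equation}
Put $v_T:=-2\theta_T$, $L_T(t):=a_T+(t-t_B)v_T$ and
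\[
sT:=\{(x,t):t\in I_B,\ |x-L_T(t)|\le sw\}\qquad(s>0).
\]
The tube $1T$ is also denoted by $T$. Let $\T[B]$ be the set of tubes that meet $B$ and have $|\theta_T|\le2$; there are $R^{O(1)}$ of them. Integration by parts gives
\begin{equation}\label{decay}
|E\phi_T(x,t)|\lesssim_N\big(1+r^{-1/2}|x-L_T(t)|\big)^{-N}\qquad\text{for }|t-t_B|\le2r .
\end{equation}
Consequently, if $z\in B$ and $|c_T|\lesssim1$, then the terms of $\sum_{|\theta_T|\le2}c_TE\phi_T$ with $z\notin T$ have negligible total on $B(z,2K^2)$. They may therefore be discarded in evaluating $\Br$ at $z$. This is used below without comment.

Let $B'\subset B$ have side $r'\le r/M$. Call $T\in\T[B]$ and $T'\in\T[B']$ \emph{adjacent} if
\[
|\theta_T-\theta_{T'}|\le2\sqrt d\,(r')^{-1/2}\qquad\text{and}\qquad|a_{T'}-L_T(t_{B'})|\le w .
\]
If they are not adjacent, then $\langle\phi_T,\phi_{T'}\rangle$ is negligible: either the supports are disjoint, or Plancherel's theorem at time $t_{B'}$ and \eqref{decay} apply. If they are adjacent, then $|L_{T'}-L_T|\le w+O((r')^{1/2})$ on $I_{B'}$. Since $w'\le M^{-1/2}w$, this gives
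\begin{equation}\label{nested}
2T'\subset\tfrac32T .
\end{equation}

\subsection{Tangent tubes}
Write $\partial_T:=\partial_t+v_T\cdot\nabla$ for the derivative along $T$.

\begin{definition}\label{tangent def}
For $1\le i\le m$ let $P_i$ be a real polynomial of degree at most $D$ in $(x_i,\dots,x_d,t)$. A tube $T\in\T[B]$ is \emph{tangent} to $(P_1,\dots,P_m)$ if, for every $i$,
\[
\partial_iP_i\ge1,\qquad|\nabla P_i|\le C_0,\qquad|\nabla^2P_i|\le(Hw)^{-1},\qquad|\partial_TP_i|\le w/r\qquad\text{on }2T .
\]
\end{definition}

The following three facts hold for such a tube.
\begin{enumerate}[(T1)]
\item On $2T$ the matrix $(\partial_jP_i)_{i,j\le m}$ is triangular, with bounded entries and diagonal entries at least $1$. Hence its inverse has norm $O(1)$.
\item Each $P_i$ varies by $O(w)$ on $2T$. To see this, move to the axis at a fixed time, and then along the axis.
\item Every $T'$ adjacent to $T$ is tangent to $(P_1,\dots,P_m)$ at its own scale. This follows from \eqref{nested} and the bound $|\partial_{T'}P_i|\le w/r+O((r')^{-1/2})\le w'/r'$.
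\end{enumerate}

\subsection{Algebraic tools and the proof of Theorem~\ref{wolff thm}}\label{wolff sec}
The partitioning theorem is used in the following form.

\begin{theorem}[Guth--Katz {\cite[Theorem 4.1]{GK}}]\label{GK thm}
Given a finite set $S\subset\R^N$ and $D\ge1$, there is a non-zero real polynomial $P$ of degree at most $D$ such that each connected component of $\{P\ne0\}$ contains at most $C_ND^{-N}\#S$ points of $S$.
\end{theorem}

The facts needed about semialgebraic sets are these; see \cite{BCR,vdD}.
\begin{itemize}
\item A set defined by a first-order formula of bounded length, in polynomials of bounded degree, is semialgebraic of bounded complexity. It has boundedly many connected components.
\item A coordinate projection of such a set admits a semialgebraic section of bounded complexity.
\item A semialgebraic map on a subset of $\R^d$ is $C^1$ on an open set which fills its domain up to measure zero.
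\end{itemize}

\begin{proof}[Proof of Theorem~\ref{wolff thm}]
In this proof constants depend only on $d$ and $D$. Choose $a=a(v)$ semialgebraically, with bounded complexity. Let $\Omega^\circ\subset\Omega$ be an open set of full measure on which $a$ is $C^1$. For $\vec t\in\vec I:=I_1\times\dots\times I_d$ define
\[
\Phi_{\vec t}\,(v):=\big(P_i(a(v)+t_iv,\,t_i)\big)_{i=1}^d\in\prod_{i=1}^d[-\delta_i,\delta_i].
\]
Each fibre of $\Phi_{\vec t}$ has $O(1)$ components, and so contains $O(1)$ points of $\Omega^\circ$ at which the derivative $\Phi_{\vec t}'$ is invertible. By the area formula,
\[
\int_{\Omega^\circ}|\det\Phi_{\vec t}'(v)|\,\ud v\lesssim\prod_{i=1}^d\delta_i .
\]
It therefore suffices to show, for each fixed $v\in\Omega^\circ$, that
\begin{equation}\label{jacobian}
\fint_{\vec I}|\det\Phi_{\vec t}'(v)|\,\ud\vec t\gtrsim\prod_{i=1}^d|I_i| .
\end{equation}

Put $\mathsf A(t):=a'(v)+t\,\mathrm{Id}$. The $i$th row of $\Phi_{\vec t}'(v)$ is $\nabla P_i(a(v)+t_iv,t_i)\,\mathsf A(t_i)$. Let $\Delta_j(t_1,\dots,t_j;t)$ be the determinant formed from the first $j$ rows of $\Phi_{\vec t}'(v)$ and the last $d-j$ rows of $\mathsf A(t)$. It is a polynomial of degree at most $d-j$ in $t$. Moreover $\Delta_0$ is monic of degree $d$, and $\Delta_d=\det\Phi_{\vec t}'(v)$. Since $P_j$ does not involve $x_1,\dots,x_{j-1}$, row operations give
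\[
|\Delta_j(t_1,\dots,t_j;t_j)|=|\partial_jP_j|\,|\Delta_{j-1}(t_1,\dots,t_{j-1};t_j)|\ge|\Delta_{j-1}(t_1,\dots,t_{j-1};t_j)| .
\]

By equivalence of norms and scaling, $\fint_{I_1}|\Delta_0|\gtrsim|I_1|^d$. For the same reason, a polynomial $h$ of degree at most $s$ satisfies $\fint_{I'}|h|\gtrsim(|I'|/|I|)^s\sup_I|h|$ whenever $I'\subseteq I$. Hence, for $1\le j<d$,
\[
\fint_{I_{j+1}}|\Delta_j(t_1,\dots,t_j;t_{j+1})|\,\ud t_{j+1}\gtrsim\Big(\frac{|I_{j+1}|}{|I_j|}\Big)^{d-j}|\Delta_{j-1}(t_1,\dots,t_{j-1};t_j)| .
\]
Averaging successively in $t_d,\dots,t_1$ bounds the left side of \eqref{jacobian} from below by a constant times
\[
|I_1|^d\prod_{j=1}^{d-1}\Big(\frac{|I_{j+1}|}{|I_j|}\Big)^{d-j}=\prod_{j=1}^d|I_j| .\qedhere
\]
\end{proof}

\section{An overview of the argument}\label{overview sec}

\subsection{The multiscale properties}
Fix $\alpha\ge R^{-n}$ and a non-empty set $X_\alpha\subseteq X_0$ on which $\Br_AEf\ge\alpha$. The proof repeatedly passes to a smaller cube, a subset of $X_\alpha$ and a part of $f$. Occasionally the tubes become tangent to one more polynomial. When this happens for the $i$th time, three numbers are recorded: the scale $r_i$, the remaining energy $\cE_i$, and the ratio $\Lambda_i$ of $\alpha^2\cdot\#\{\text{remaining points}\}$ to $\cE_i$. The index $0$ refers to the start of the process and $m+1$ to its end.

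\begin{proposition}\label{main prop}
There exist $0\le m\le n-k$ and positive numbers $r_i,\cE_i,\Lambda_i$, for $0\le i\le m+1$, with the following properties.

\smallskip\noindent\emph{Property i).} One has $\Lambda_i\lesssim r_i$ for all $i$, and
\[
\alpha^2\#X_\alpha\le\Lambda_0\|f\|_2^2,\qquad r_{m+1}\le M^3,\qquad\alpha^2\lesssim\cE_{m+1}.
\]

\noindent\emph{Property ii).} For $0\le i\le m$,
\[
\cE_{i+1}\lessapprox\Big(\frac{\Lambda_{i+1}}{\Lambda_i}\Big)^{n-i-1}\Big(\frac{r_{i+1}}{r_i}\Big)^{i/2}\cE_i .
\]

\noindent\emph{Property iii).} For $0\le\ell\le m$,
\[
\cE_\ell\lessapprox r_\ell^{\ell/2}\prod_{i=1}^{\ell}r_i^{-1}.
\]
\end{proposition}

This is proved in \S\ref{scales sec}.

\subsection{Fixing the exponents}
Multiply Property iii) by the inequalities of Property ii) for $\ell\le i\le m$. Using Property i), one obtains
\begin{align*}
\alpha^2&\lessapprox\Lambda_\ell^{-(n-\ell-1)}\prod_{i=1}^\ell r_i^{-1}\prod_{i=\ell+1}^m\Lambda_ir_i^{-1/2}\\
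&\lesssim\Lambda_\ell^{-(n-\ell-1)}\prod_{i=1}^\ell\Lambda_i^{-1}\prod_{i=\ell+1}^m\Lambda_i^{1/2}.
\end{align*}
In terms of $s_i:=\log\Lambda_i$, this says that for every $0\le\ell\le m$
\begin{equation}\label{key}
\alpha^2\lessapprox e^{-F_\ell(s)},\qquad F_\ell(s):=(n-\ell-1)s_\ell+\frac32\sum_{i=1}^\ell s_i-\frac12\sum_{i=1}^ms_i .
\end{equation}

\begin{lemma}\label{exponent lem}
For every $s=(s_0,\dots,s_m)\in\R^{m+1}$,
\[
\max_{0\le\ell\le m}F_\ell(s)\ge\frac{2s_0}{p_n(n-m)-2},
\]
where $p_n(n)$ is defined by the same formula with an empty product.
\end{lemma}

\begin{proof}
Let $\bar s_\ell:=s_0\prod_{i=n-\ell}^{n-1}\frac{2i}{2i+1}$. The identity
\[
F_\ell(s)-F_{\ell-1}(s)=(n-\ell+\tfrac12)s_\ell-(n-\ell)s_{\ell-1}
\]
shows that the numbers $F_\ell(\bar s)$ are all equal. Their common value is
\[
\tfrac13\big(2F_0(\bar s)+F_m(\bar s)\big)=\tfrac13\big(2(n-1)s_0+(n-m-1)\bar s_m\big)=\frac{2s_0}{p_n(n-m)-2}.
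\]
Put $y:=s-\bar s$, so that $y_0=0$. Choose $0\le\ell\le m$ to maximise $S_\ell:=\sum_{i=1}^\ell y_i$. Then $y_\ell\ge0$ and $S_\ell\ge\max\{0,S_m\}$, so $F_\ell(y)\ge0$. The lemma follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{broad thm}]
It suffices to show that $\sum_{z\in X_0}\Br_AEf(z)^p\lessapprox\|f\|_2^2$, and then to take $\eta$ small in terms of $\varepsilon$. Since $\Br_AEf\lesssim1$, one may take $p=p_n(k)$. As $p-2\ge1/n$, the points where $\Br_AEf<R^{-n}$ contribute $O(\|f\|_2^2)$, by \eqref{trivial}.

The remaining points fall into $O(\log R)$ sets $X_\alpha$ on which $\alpha\le\Br_AEf<2\alpha$. Apply Proposition~\ref{main prop} to each. Note that $p_n(n-m)\le p$, because $p_n$ is decreasing and $n-m\ge k$. If $\Lambda_0\ge1$, then \eqref{key} and Lemma~\ref{exponent lem} give $\alpha^{p-2}\Lambda_0\lessapprox1$. If $\Lambda_0<1$, the same bound holds because $\alpha\lesssim1$. By Property i),
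\[
\alpha^p\#X_\alpha\le\alpha^{p-2}\Lambda_0\|f\|_2^2\lessapprox\|f\|_2^2 .\qedhere
\]
\end{proof}

\section{Transverse equidistribution}\label{equi sec}

A sum of tangent wave packets cannot concentrate near one level set of $(P_1,\dots,P_m)$. The following lemma is the analogue of \cite[Lemma 7.6]{Guth2}.

\begin{lemma}\label{equi lem}
Let $B'\subset B$ with $r'\le r/M$, and let $\U\subseteq\T[B]$ consist of tubes tangent to $(P_1,\dots,P_m)$. Let $b\in\R^m$ and $\T'\subseteq\T[B']$, and suppose that $|P_i-b_i|\lesssim w'$ on every $T'\in\T'$, for every $i$. Then every $g=\sum_{T\in\U}c_T\phi_T$ satisfies
\[
\sum_{T'\in\T'}|\langle g,\phi_{T'}\rangle|^2\lesssim H^{2m}(r'/r)^{m/2}\sum_{T\in\U}|c_T|^2 .
\]
\end{lemma}

\begin{proof}
The case $m=0$ is \eqref{frame}, so let $m\ge1$, and normalise $\sum|c_T|^2=1$. Work in the hyperplane $t=t_{B'}$, identified with $\R^d$. Let $u$ be the restriction of $Eg$ to this hyperplane, and let $S$ be the union of the slices of the tubes in $\T'$. Each $E\phi_{T'}$ has negligible $L^2$ norm outside $S$. By Plancherel's theorem and \eqref{frame}, the sum to be estimated is $\lesssim\int_S|u|^2$, up to a negligible error.

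Tile $\R^d$ by cubes $q$ of diameter $w$. Let $\U_q$ consist of the $T\in\U$ that meet $q$, and let $u_q$ be the corresponding part of $u$. Then $u-u_q$ is negligible on $q$, and each tube belongs to $O(1)$ of the sets $\U_q$. Since $ww'/r=H^2(r'/r)^{1/2}$, it is enough to prove
\begin{equation}\label{local equi}
\int_{S\cap q}|u_q|^2\lesssim(ww'/r)^m\int_{\R^d}|u_q|^2 .
\end{equation}

Suppose that $\U_q\ne\emptyset$, and note that $q\subset2T$ for all $T\in\U_q$. Let $\mathsf N$ be the $m\times d$ matrix whose rows are the $\nabla P_i$ at the centre of $q$, and let $W$ be its row space. By (T1), $\dim W=m$ and $|\mathsf Ny|\gtrsim|y|$ for $y\in W$.

For $T_1,T_2\in\U_q$, subtracting the bounds for $\partial_{T_1}P_i$ and $\partial_{T_2}P_i$ gives $|\mathsf N(\theta_{T_1}-\theta_{T_2})|\lesssim w/r$. So the orthogonal projection onto $W$ of the Fourier support of $u_q$ has diameter $O(w/r)$. Bernstein's inequality on any translate $W'$ of $W$ gives
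\[
\sup_{W'}|u_q|^2\lesssim(w/r)^m\int_{W'}|u_q|^2 .
\]

On the other hand, the bound for $\nabla^2P_i$ shows that the derivative of $(P_1,\dots,P_m)$ stays within $O(1/H)$ of $\mathsf N$ on $q$. This map is therefore bi-Lipschitz on the convex set $q\cap W'$. Hence $S\cap q\cap W'$ has diameter $O(w')$, and
\[
\int_{S\cap q\cap W'}|u_q|^2\lesssim(ww'/r)^m\int_{W'}|u_q|^2 .
\]
Integrating over the translates $W'$ proves \eqref{local equi}.
\end{proof}

\section{Relating the scales: proof of Proposition~\ref{main prop}}\label{scales sec}

\subsection{Configurations}
A \emph{configuration} of stage $j<1/\eta$ and codimension $m$ consists of:
\begin{itemize}
\item a cube $B$ whose side $r\ge M$ is a power of $M$, and a non-empty set $X\subseteq X_0\cap B$;
\item polynomials $P_1,\dots,P_m$ as in Definition~\ref{tangent def}, and a set $\T\subseteq\T[B]$ of tubes tangent to them;
\item coefficients $c_T=(c_{T,\tau})_\tau$ for $T\in\T$, with \emph{energy} $\cE:=\sum_T|c_T|^2\le\|f\|_2^2$.
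\end{itemize}
It is required that $g:=\sum_{T\in\T}c_T\phi_T$ satisfy
\begin{equation}\label{broadness}
\Br_{A/2^j}Eg\ge3^{-j-1}\alpha\quad\text{on }X,
\end{equation}
and that
\begin{equation}\label{support}
c_{T,\tau}=0\quad\text{unless}\quad\dist(\theta_T,\supp f_\tau)\le w/r .
\end{equation}
In particular, $g$ is supported in $B(0,3/2)$.

\begin{lemma}\label{narrow lem}
No configuration has codimension $m=n-k+1$.
\end{lemma}

\begin{proof}
Suppose otherwise, and take $z\in X$. By \eqref{broadness}, $z$ lies in some tube of $\T$. By (T1), the space-time gradients of the $P_i$ at $z$ are independent, so their orthogonal complement $V$ has dimension $k-1$. If $z\in T\in\T$, then $|\partial_TP_i(z)|\le w/r$ for all $i$. Using (T1) again, $(v_T,1)$ can be moved into $V$ by altering its first $m$ coordinates by $O(w/r)$. As $w/r$ is much smaller than $K^{-1}$, \eqref{support} forces $c_{T,\tau}=0$ for all $\tau\notin V$. Thus $\Br_1Eg(z)$ is negligible, contradicting \eqref{broadness}.
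\end{proof}

\subsection{Passing to a smaller cube}
Put $\sigma:=1-\frac1{n-m}-\eta$. If $m\le n-k$, then $0<\sigma<1$.

\begin{proposition}\label{step prop}
Let a configuration with $m\le n-k$ and $r\ge M^4$ be given. Then there is a configuration of the next stage, denoted by primes, which has $B'\subset B$ and retains $P_1,\dots,P_m$. After relabelling $x_{m+1},\dots,x_d$, one of the following holds.
\begin{itemize}
\item \emph{Transverse case:} $r'=r/M$ and $m'=m$. Here put $\Gamma:=1$.
\item \emph{Tangent case:} $r'=r/M^3$, $m'=m+1$, and $|P_{m+1}|\le M^2w'$ on $2T'$ for all $T'\in\T'$. Here put $\Gamma:=M^{3n}$.
\end{itemize}
In both cases there is a set $\U\subseteq\T$ such that
\begin{equation}\label{transfer}
c'_{T'}=\sum_{T\in\U}c_T\langle\phi_T,\phi_{T'}\rangle\qquad(T'\in\T'),
\end{equation}
and the linear map \eqref{transfer} has squared $\ell^2$ operator norm $O(H^{2m}(r'/r)^{m/2})$. Moreover,
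\begin{equation}\label{potential}
\frac{(\#X')^\sigma}{\cE'}\gtrsim\Gamma^{-1}H^{-2m}\Big(\frac r{r'}\Big)^{\frac m{2(n-m)}}\frac{(\#X)^\sigma}{\cE}.
\end{equation}
\end{proposition}

\begin{proof}
For $\U\subseteq\T$ let $\cE(\U):=\sum_{T\in\U}|c_T|^2$. For $Y\subseteq X$ let $\cE(Y)$ be the energy of the tubes of $\T$ that meet $Y$. By \eqref{broadness}, $\cE(Y)>0$ when $Y\ne\emptyset$.

\medskip\noindent\textbf{Step 1: an extremal set lies near a hypersurface.}
Choose a non-empty $Y\subseteq X$ maximising $(\#Y)^\sigma/\cE(Y)$. The projection to the $n-m$ coordinates $(x_{m+1},\dots,x_d,t)$ is injective on $Y$. Apply Theorem~\ref{GK thm} to the image, and regard the resulting $P$ as a polynomial on $\R^n$. Call $(x,t)\in Y$ a \emph{wall point} if $P(\cdot,t)$ vanishes at some point within distance $w$ of $x$.

At least half of $Y$ consists of wall points, provided $D=D(n,\eta)$ is large. Indeed, suppose not. For each component $O$ of $\{P\neq0\}$ let $Y_O$ be the set of non-wall points in $O$. Then $q_O:=\#Y_O/\#Y$ satisfies $q_O\le C_nD^{-(n-m)}$ and $\sum_Oq_O\ge1/2$. If a tube meets $Y_O$, then its axis meets $O$, and a line meets at most $D+1$ components. Extremality gives $\cE(Y_O)\ge q_O^\sigma\cE(Y)$. Therefore
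\[
D+1\ge\sum_O\frac{\cE(Y_O)}{\cE(Y)}\ge\sum_Oq_O^\sigma\ge\frac12\big(C_n^{-1}D^{n-m}\big)^{1-\sigma}\ge c_nD^{1+\eta},
\]
which is false for large $D$.

\medskip\noindent\textbf{Step 2: transverse and tangent tubes.}
Split $I_B$ into $M$ intervals $J$ of length $r/M$. For $T\in\T$ consider those polynomials
\[
h(t)=(\partial^\beta P)(L_T(t),t),\qquad\beta\in\mathbb N_0^d,
\]
that are not identically zero. There is at least one, by Taylor's formula. Call $J$ \emph{bad} for $T$ if one of them has a complex root within $2Dr/M$ of $J$, and \emph{good} otherwise. Each tube has $O(1)$ bad intervals. If $J$ is good, then writing $h'/h$ as a sum over the roots gives
\begin{equation}\label{good}
|h'|\le\frac{M}{2r}|h|\ \text{ on }J,\qquad\text{and so}\qquad\frac12\le\frac{h(t_1)}{h(t_2)}\le2\ \text{ for }t_1,t_2\in J .
\end{equation}

For a wall point $z=(x,t)$ with $t\in J$, split $g$ into the packets for which $J$ is bad and those for which it is good. By \eqref{triangle}, one of the two parts $\tilde g$ satisfies
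\begin{equation}\label{half}
\Br_{A/2^{j+1}}E\tilde g(z)\ge\tfrac12\,3^{-j-1}\alpha .
\end{equation}
The same alternative occurs on a set $Y^*$ of wall points with $\#Y^*\ge\#Y/4$. This set will be divided into classes $Y'$, each lying in a cube $B'$ of side $r'$. To each class is attached a set $\U(Y')\subseteq\T$, in such a way that every tube is attached to $O(\Gamma)$ classes.

\smallskip
\emph{Transverse case: the bad part satisfies \eqref{half} on $Y^*$.} Divide $B$ into cubes $B'$ of side $r'=r/M$, and take the non-empty sets $Y'=Y^*\cap B'$ as classes. Let $\U(Y')$ consist of the tubes that meet $Y'$ and for which $I_{B'}$ is bad. Since $w\le r/M$, a tube meets $O(1)$ cubes over each of its $O(1)$ bad intervals. So it is attached to $O(1)$ classes.

\smallskip
\emph{Tangent case: the good part satisfies \eqref{half} on $Y^*$.} Fix $z=(x,t)\in Y^*$, with $t\in J$. Then $J$ is good for some tube, so $P(\cdot,t)$ is not identically zero. As it has a zero, it is not constant.

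Choose a multi-index $\gamma\ne0$ maximising $(Hw)^{|\gamma|}|\partial^\gamma P(z)|$, and write $\partial^\gamma=\partial_i\partial^\beta$. Necessarily $i>m$. Put $Q:=\mu^{-1}\partial^\beta P$, where $\mu\in\pm2^{\Z}$ is chosen so that $4\le\partial_iQ(z)<8$. Then, for all multi-indices $\kappa$,
\[
|\partial^\kappa Q(z)|\lesssim(Hw)^{1-|\kappa|}.
\]
When $\kappa+\beta\neq0$, this is the maximality of $\gamma$. When $\kappa=\beta=0$, it follows from the other cases by Taylor's formula, because $z$ is a wall point.

Now let $T\ni z$ be a tube for which $J$ is good. Move from $z$ to the axis at a fixed time, then along the axis within $J$, and then out to any point of $2T$ at a fixed time. By Taylor's formula, the first and last moves preserve the bounds for the $\partial^\kappa Q$ up to constants, and change $\partial_iQ$ by $O(1/H)$. The second move is controlled by \eqref{good}. The same inequality gives $|\partial^\kappa\partial_TQ|\lesssim(M/r)(Hw)^{1-|\kappa|}$ on the axis, and Taylor's formula extends this to $2T$. Thus, on $2T\cap(\R^d\times J)$,
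\begin{equation}\label{new poly}
1\le\partial_iQ\le17,\qquad|\partial^\kappa Q|\lesssim(Hw)^{1-|\kappa|},\qquad|\partial_TQ|\lesssim HMw/r .
\end{equation}
These constants depend only on $n$ and $D$. Let $C_0$ be the resulting bound for $|\nabla Q|$.

Divide $B$ into cubes $B'$ of side $r'=r/M^3$, and classify the points of $Y^*$ according to $(B',i,\beta,\mu)$. The polynomial $Q$ is then the same throughout a class $Y'$. Let $\U(Y')$ consist of the tubes that meet $Y'$ and for which the interval $J\supset I_{B'}$ is good. Given $T$, $B'$, $i$ and $\beta$, the first inequality in \eqref{new poly} leaves $O(1)$ values of $\mu$. So each tube is attached to $O(M^{3n})$ classes.

\smallskip
In either case $\sum_{Y'}\cE(\U(Y'))\lesssim\Gamma\cE(Y)$. Hence there is a class $Y'\subset B'$ for which $\U:=\U(Y')$ satisfies
\begin{equation}\label{class}
\frac{\#Y'}{\cE(\U)}\gtrsim\Gamma^{-1}\frac{\#Y}{\cE(Y)},\qquad\cE(\U)\le\cE(Y).
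\end{equation}
Up to a negligible error, $g_{\U}:=\sum_{T\in\U}c_T\phi_T$ satisfies \eqref{half} on $Y'$.

\medskip\noindent\textbf{Step 3: selecting a level set.}
Put $c'_{T'}:=\langle g_\U,\phi_{T'}\rangle$ for $T'\in\T[B']$. For $b\in w'\Z^m$ let
\[
Y_b:=\{z\in Y':0\le P_i(z)-b_i<w'\text{ for }1\le i\le m\}.
\]
When $m=0$ there is a single such set, namely $Y'$. Let $\T_b$ consist of the $T'\in\T[B']$ that meet $Y_b$ and are adjacent to some tube of $\U$.

By (T3), these tubes are tangent to $(P_1,\dots,P_m)$. By (T2), $|P_i-b_i|\lesssim w'$ on each of them. So every $T'$ lies in $O(1)$ of the sets $\T_b$, and \eqref{frame} gives $\sum_b\sum_{T'\in\T_b}|c'_{T'}|^2\lesssim\cE(\U)$. Consequently there is a $b$ for which $X':=Y_b$ is non-empty and, with $\T':=\T_b$ and $\cE':=\sum_{T'\in\T'}|c'_{T'}|^2$,
\begin{equation}\label{layer}
\frac{\#X'}{\cE'}\gtrsim\frac{\#Y'}{\cE(\U)} .
\end{equation}

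These data form a configuration. First, $\cE'\le\cE$ by \eqref{frame}. Next, every packet of $g_\U$ omitted from $\T'$ either misses $X'$ or has a negligible coefficient, so \eqref{half} gives \eqref{broadness} at stage $j+1$. Finally, \eqref{support} persists because $w/r+2\sqrt d\,(r')^{-1/2}\le w'/r'$.

In the tangent case, relabel so that $i=m+1$ and put $P_{m+1}:=Q$. By \eqref{nested}, for each $T'\in\T'$ the bounds \eqref{new poly} hold on $2T'$, with $T\in\U$ adjacent to $T'$. Since $w=M^{3/2}w'$ and $w/r=M^{-3/2}w'/r'$, they give
\[
|\partial_{T'}Q|\lesssim\frac{HMw}r+(r')^{-1/2}=\big(HM^{-1/2}+H^{-1}\big)\frac{w'}{r'},
\]
as well as $|\nabla^2Q|\le(Hw')^{-1}$ and $|Q|\le M^2w'$. For large $R$, therefore, $T'$ is tangent to $(P_1,\dots,P_{m+1})$.

Lemma~\ref{equi lem} gives the stated bound for the map \eqref{transfer}. In particular $\cE'\lesssim H^{2m}(r'/r)^{m/2}\cE(Y)$. Combining this with \eqref{class} and \eqref{layer},
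\[
\frac{(\#X')^\sigma}{\cE'}=\Big(\frac{\#X'}{\cE'}\Big)^{\sigma}(\cE')^{\sigma-1}\gtrsim\Gamma^{-1}H^{-2m}\Big(\frac r{r'}\Big)^{m(1-\sigma)/2}\frac{(\#Y)^\sigma}{\cE(Y)} .
\]
Now \eqref{potential} follows from $1-\sigma\ge1/(n-m)$ and the extremality of $Y$.
\end{proof}

\subsection{Verifying Properties i) and ii)}
Begin with the configuration of codimension $0$ given by $B=B_0$, $X=X_\alpha$, $\T=\T[B_0]$ and $c_T=\langle f,\phi_T\rangle$. Apply Proposition~\ref{step prop} until the scale is at most $M^3$. This takes fewer than $1/\eta$ steps. By Lemma~\ref{narrow lem}, the final codimension $m$ is at most $n-k$.

For any configuration put $\Lambda:=\alpha^2\#X/\cE$. For $0\le i\le m$ let $r_i,\cE_i,\Lambda_i$ be the values at the first stage of codimension $i$, and let $r_{m+1},\cE_{m+1},\Lambda_{m+1}$ be the final values. Property i) follows from \eqref{trivial}, \eqref{broadness} and $\|g\|_2^2\le\cE\le\|f\|_2^2$.

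For Property ii), multiply the inequalities \eqref{potential} over all steps that start in codimension $i$. At most one of these steps is tangent, and $H^{1/\eta}=R^\eta$, so the total loss is $\lessapprox1$. Since $1\le\#X\lesssim R^n$, the term $-\eta$ in $\sigma$ may be dropped at a further cost $\lessapprox1$. Raising to the power $n-i$ then shows that the quantity
\[
\frac{(\alpha^2\#X)^{n-i-1}\,r^{i/2}}{\cE^{n-i}}=\frac{\Lambda^{n-i-1}r^{i/2}}{\cE}
\]
at index $i$ is $\lessapprox$ the same quantity at index $i+1$. This is Property ii).

\subsection{Verifying Property iii)}
The case $\ell=0$ holds because $\cE_0\le\|f\|_2^2\lesssim1$. Let $\ell\ge1$, and let $j$ be the first stage of codimension $\ell$. Write $B_s$, $\rho_s$, $\T_s$ and $\U_s$ for the cube, the scale and the sets of tubes at stage $s$. By \eqref{transfer}, the coefficients at stage $j$ are $\Pi f$, where
\[
(\Pi h)_{T_j}:=\sum_{T_0\in\U_0}\dots\sum_{T_{j-1}\in\U_{j-1}}\langle h,\phi_{T_0}\rangle\langle\phi_{T_0},\phi_{T_1}\rangle\cdots\langle\phi_{T_{j-1}},\phi_{T_j}\rangle\qquad(T_j\in\T_j).
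\]
With the sets of tubes held fixed, $\Pi$ is linear in $h$. Proposition~\ref{step prop} gives
\begin{equation}\label{Pi norm}
\|\Pi\|_{L^2\to\ell^2}^2\lessapprox\prod_{i=1}^{\ell-1}\Big(\frac{r_{i+1}}{r_i}\Big)^{i/2}=r_\ell^{\ell/2}\prod_{i=1}^\ell r_i^{-1/2}.
\end{equation}

Call $(T_0,\dots,T_j)\in\T_0\times\dots\times\T_j$ a \emph{chain} if consecutive tubes are adjacent. Let $\Theta$ be the union of the sets $\supp\phi_{T_0}$ over all chains. The formula for $\Pi$ has $R^{O(1)}$ terms, and those not coming from chains are negligible. So $\Pi f$ differs negligibly from $\Pi(f\mathbf 1_\Theta)$. Since $\|f\mathbf 1_\Theta\|_2^2\le|\Theta|$, Property iii) will follow from \eqref{Pi norm} and the bound
\begin{equation}\label{directions}
|\Theta|\lessapprox\prod_{i=1}^\ell r_i^{-1/2}.
\end{equation}

Fix a chain and $\omega\in\supp\phi_{T_0}$. Let $L$ be the line with velocity $v=-2\omega$ through the point $(a_{T_j},t_{B_j})$. For each $s\le j$ this point lies in $\frac32T_s$, by \eqref{nested}. Adjacency also gives $|v-v_{T_s}|\lesssim\rho_s^{-1/2}$. Over $I_{B_s}$, the line therefore drifts by $O(\rho_s^{1/2})$ relative to the axis of $T_s$. This is much less than the width $H\rho_s^{1/2}$, so $L$ stays in $2T_s$ for $t\in I_{B_s}$.

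For $1\le i\le\ell$, take $s$ to be the first stage of codimension $i$ and put $I_i:=I_{B_s}$. Then $|I_i|=r_i$, and
\[
|P_i|\le M^2Hr_i^{1/2}\quad\text{and}\quad\partial_iP_i\ge1\qquad\text{on $L$, for }t\in I_i .
\]
Let $(y,t_{B_j})$ be the centre of $B_j$. For $\ell<i\le d$, complete the system with the polynomials $x_i-y_i$ and the intervals $I_i:=I_\ell$. Since $T_j$ meets $B_j$, one has $|x_i-y_i|\lesssim r_\ell$ on $L$ for $t\in I_\ell$.

These polynomials and intervals do not depend on the chain. Theorem~\ref{wolff thm} therefore gives $|\Theta|\lesssim\prod_{i=1}^\ell M^2Hr_i^{-1/2}$, which is \eqref{directions}. This completes the proof of Proposition~\ref{main prop}, and with it that of Theorem~\ref{broad thm}.\hfill$\Box$

\appendix

\section{From broad to linear estimates}

Two standard reductions are needed, both of which are also used in \cite{HZ}.
\begin{itemize}
\item \emph{The Bourgain--Guth method} (\cite{BG}, \cite[Proposition 9.1]{Guth2}). Let
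\begin{equation}\label{BG range}
2+\frac4{2n-k}\le p\le2+\frac2{k-2}.
\end{equation}
Suppose that for each $\varepsilon>0$ there is an $A$ such that, for all $K$, $R$ and $f$,
\begin{equation}\label{broad Lp}
\|Ef\|_{\BL^p_{k,A}(B_R)}\lesssim_{K,\varepsilon}R^\varepsilon\|f\|_p .
\end{equation}
Then $\|Ef\|_{L^p(B_R)}\lesssim_\varepsilon R^\varepsilon\|f\|_p$ for all $\varepsilon>0$.
\item \emph{$\varepsilon$-removal} (\cite{Tao}). This local estimate implies $(\mathrm R_q^*)$ for every $q>p$.
\end{itemize}

Theorem~\ref{broad thm} implies \eqref{broad Lp} for $p\ge p_n(k)$. Indeed, let $\|f\|_p=1$, and split $f$ into $O(n/\varepsilon)$ pieces by cutting $|f|$ at the heights $1,R^\varepsilon,R^{2\varepsilon},\dots$, stopping at the first height which is at least $R^n$. The top piece has $L^1$ norm at most $R^{-n}$, so it contributes $O(1)$. Every other piece $h$ satisfies $\|h\|_2^2\|h\|_\infty^{p-2}\lesssim R^{\varepsilon(p-2)}$. The estimates for the pieces are summed by pooling subspaces as in \eqref{triangle}, which multiplies $A$ by the number of pieces.

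\begin{proof}[Proof of Theorem~\ref{linear thm}]
Any bounded range of $n$ is covered by \cite{Tomas}, on adjusting the constant in $O(n^{-2})$. So let $n$ be large, and take $k=\lceil\nu n\rceil$. Since $(2i)^2\ge(2i-1)(2i+1)$,
\[
\prod_{i=k}^{n-1}\frac{2i}{2i+1}\ge\Big(\frac{2k-1}{2n-1}\Big)^{1/2}=\nu^{1/2}+O(n^{-1}).
\]
Therefore
\[
p_n(k)\le2+\frac{6}{2+\nu^{3/2}}\,n^{-1}+O(n^{-2}),\qquad 2+\frac4{2n-k}=2+\frac4{2-\nu}\,n^{-1}+O(n^{-2}).
\]
The equation $2\nu^{3/2}+3\nu=2$ says precisely that both coefficients of $n^{-1}$ equal $\lambda$. Let $p$ be the larger of $p_n(k)$ and $2+4/(2n-k)$. Since $\nu=0.459\ldots$, one has $\lambda<2/\nu$, so $p$ satisfies \eqref{BG range} for large $n$. The two reductions now give the theorem.
\end{proof}

\end{document}
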